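\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PS}{\mathcal{P}(S)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[A short proof of the LDP for empirical measures]{A short proof of
the large deviation principle for the empirical measures of reversible
jump Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupuis and Liu proved a large deviation principle for the empirical measure
of a reversible jump process on a compact space. Their rate function is the
lower semicontinuous regularization of a Dirichlet form. We give a short,
elementary proof in which both bounds come from the exponential martingale
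identity and one completion of a square. The argument gives bounds that are
uniform in the initial state, removes one hypothesis, and evaluates the
regularization at every probability measure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a Markov jump process $X(t)$ on a compact metric space $S$, with
jump intensity $q$ and jump kernel $\alpha$. From a state $x$, it waits an
exponential time of rate $q(x)$ and then moves to a point drawn
independently from $\alpha(x,\cdot)$. With
$\alpha f(x)\doteq\int f(y)\,\alpha(x,dy)$, its generator is
\[
\LL f=q\,(\alpha f-f).
\]
We write $P_x$ and $E_x$ for probability and expectation when $X(0)=x$, and
$\eta(f)$ for $\int f\,d\eta$. The empirical measure
\[
\eta_T\doteq\frac1T\int_0^T\delta_{X(t)}\,dt
\]
takes values in the space $\PS$ of probability measures on $S$, which is
compact and metrizable under weak convergence. We are concerned with the
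lower bound
\begin{equation}\label{ldl}
\liminf_{T\to\infty}\frac1T\log\inf_{x\in S}P_x(\eta_T\in O)
\ge-\inf_{\eta\in O}I(\eta)
\end{equation}
for open $O\subset\PS$, and the upper bound
\begin{equation}\label{ldu}
\limsup_{T\to\infty}\frac1T\log\sup_{x\in S}P_x(\eta_T\in C)
\le-\inf_{\eta\in C}I(\eta)
\end{equation}
for closed $C\subset\PS$. These imply the corresponding bounds for every
initial distribution.

Donsker and Varadhan \cite{DV1,DV3} obtained such bounds for a class of
processes whose transition probabilities have densities with respect to a
fixed measure. Their rate function is the supremum of $\eta(-\LL u/u)$ over
positive $u$. Under reversibility it is the Dirichlet form of the square
root of the density of $\eta$, and it is infinite when there is no density.
Jump processes behave differently. Since
$P_x(\eta_T=\delta_x)\ge e^{-q(x)T}$, the rate at $\delta_x$ is at most
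$q(x)$, even if $\delta_x$ is singular with respect to the invariant
distribution. Dupuis and Liu \cite[Theorem~3.1]{DL} proved that the correct
rate function in the reversible case is the lower semicontinuous
regularization of the Dirichlet form expression. They represent Laplace
functionals by stochastic control problems, pass to the limit in the entropy
costs of the embedded chain and of the holding times, and solve the
resulting constrained minimization problem.

Two other approaches give closely related results. Basile and Bertini
\cite{BB} treat jump kernels with a continuous, strictly positive density,
without reversibility and with $q$ allowed to vanish. They prove a joint
principle for the empirical measure and flow, using tilted processes and a
law of large numbers, and then contract. Jain and Krylov \cite{JK} treat
general $L^2$ semigroups. Their lower bound uses process level entropy, and
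they identify the rate with the Dirichlet form at absolutely continuous
measures.

The aim of this paper is to prove the theorem of Dupuis and Liu directly.
We compute the difference between an explicit candidate rate function and
$\eta(-\LL u/u)$, and find that it is a sum of two nonnegative terms. For
fixed $\eta$, a suitable $u$ makes both terms small, and this gives the
upper bound. For fixed $u$, both vanish at exactly one $\eta$, and this
gives the lower bound. No controlled or tilted process is constructed, and
we use no relative entropy, ergodic theorem, spectral theory or convex
duality. Apart from the Markov property and the compactness of $\PS$, only
basic measure theory is taken as known.

Most of the ingredients are classical, although we prove all that we need.
The exponential identity, the covering argument for the upper bound and the
use of the square root of the density as a test function go back to
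\cite{DV1}. For jump processes, Chen and Lu \cite{CL} evaluated the
Donsker--Varadhan functional on certain classes of measures. The completion
of the square is the ground state representation; see \cite{FS} for its
nonlocal form. Deducing a lower bound from an upper bound at exposed points
is the method of G\"artner \cite{Ga}, Ellis \cite{El} and Baldi \cite{Ba},
which Kifer \cite{Ki} also used for occupation measures. The cost of the
singular part of a measure, the last term in \eqref{split} below, appears in
the joint rate function of \cite{BB}. What we add is the test function
\eqref{test}, which handles the singular part in one line, and the
observation that a single identity then yields the whole theorem.

Section~\ref{setup} lists the assumptions. Section~\ref{state} states the
theorem and the two identities on which it rests. The upper bound is proved
in Section~\ref{upper} and the lower bound in Section~\ref{lower}.
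Section~\ref{last} comments on the form of the rate function, and the
Appendix verifies the exponential identity.

\section{Assumptions}\label{setup}

Throughout, $S$ is a compact metric space and $q$ is continuous and strictly
positive. We set $K\doteq\max q$ and denote the $k$-step kernel by
$\alpha^k$. The following four conditions are Conditions 2.1 (in its
detailed balance form), 2.2, 2.4 and 2.8 of \cite{DL}.

\begin{condition}\label{rev}
There is $\pi\in\PS$ for which the measure
\[
m(dx,dy)\doteq q(x)\,\alpha(x,dy)\,\pi(dx)
\]
on $S\times S$ is symmetric.
\end{condition}

\begin{condition}\label{feller}
If $f$ is continuous on $S$, then so is $\alpha f$.
\end{condition}

\begin{condition}\label{trans}
For some integers $l_0,n_0\ge1$ and all $x,\zeta\in S$,
\[
\sum_{i\ge l_0}2^{-i}\alpha^i(x,\cdot)\ll
\sum_{j\ge n_0}2^{-j}\alpha^j(\zeta,\cdot).
\]
\end{condition}

\begin{condition}\label{supp}
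Every nonempty open subset of $S$ has positive $\pi$-measure.
\end{condition}

\begin{remark}
Condition 2.6 of \cite{DL} requires in addition that, for some $N$, the
measures $\alpha^N(x,\cdot)$ have uniformly bounded densities with respect
to $\pi$. We do not need this.
\end{remark}

Both marginals of $m$ equal $q\pi$. Hence $\pi(q\,\alpha f)=\pi(qf)$ for
Borel $f\ge0$, so $\alpha$ preserves $\pi$-a.e.\ equality of bounded Borel
functions. Also, if $\|\cdot\|$ is the norm of $L^2(\pi)$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int|f(x)g(y)|\,dm\le K\|f\|\,\|g\|.
\end{equation}
Condition~\ref{trans} enters only through the next lemma.

\begin{lemma}\label{null}
\textup{(a)} If $\pi(A)=0$, then $\alpha^{l_0}1_A=0$ everywhere on $S$.

\textup{(b)} If $h$ is a real Borel function and $h(x)=h(y)$ for $m$-a.e.\
$(x,y)$, then $h$ is $\pi$-a.e.\ constant.
\end{lemma}

\begin{proof}
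Suppose that $\pi(A)<1$ and $\alpha1_A=1_A$ $\pi$-a.e. Then
$\alpha^j1_A=1_A$ $\pi$-a.e.\ for every $j$, so some $\zeta\notin A$ has
$\alpha^j(\zeta,A)=0$ for all $j$. Condition~\ref{trans} gives
$\alpha^{l_0}1_A=0$ everywhere, and therefore $\pi(A)=0$. The supposition
holds for every null set, which proves (a). In (b), each set $A=\{h>c\}$
satisfies $\alpha1_A=1_A$ $\pi$-a.e., and so has measure $0$ or $1$.
\end{proof}

\section{A large deviation principle}\label{state}

\subsection{The rate function}

Write the Lebesgue decomposition of $\eta\in\PS$ as
\begin{equation}\label{leb}
\eta=g^2\pi+\eta^s,\qquad g:S\to[0,\infty)\text{ Borel},\qquad
\eta^s\perp\pi,
\end{equation}
and define
\begin{equation}\label{J}
J(\eta)\doteq\eta(q)-\int g(x)g(y)\,dm.
\end{equation}
The integral is finite by \eqref{cs}. For $\eta\ll\pi$ this is formula (3.2)
of \cite{DL}. The rate function of that paper is obtained from these values
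by lower semicontinuous regularization:
\begin{equation}\label{I}
I(\eta)\doteq\inf\Bigl\{\liminf_{n\to\infty}J(\mu_n):
\mu_n\in\PS,\ \mu_n\ll\pi,\ \mu_n\to\eta\Bigr\}.
\end{equation}

\subsection{The theorem and two identities}

\begin{theorem}\label{main}
Under the assumptions of Section~\ref{setup}, the bounds \eqref{ldl} and
\eqref{ldu} hold with the rate function \eqref{I}. Moreover, $I=J$ on all
of $\PS$.
\end{theorem}

A \emph{test function} is a Borel function $u$ on $S$ with
$0<\inf u\le\sup u<\infty$. For such $u$, put
\[
V_u\doteq-\frac{\LL u}{u}=q-q\,\frac{\alpha u}{u}.
\]
Let $\UU$ be the set of continuous test functions. If $u\in\UU$, then $V_u$
is continuous by Condition~\ref{feller}, and so $\eta\mapsto\eta(V_u)$ is
continuous on $\PS$.

The first identity says that the usual exponential martingale has constant
mean. It is all that we use about the process, and its short proof is in the
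Appendix.

\begin{lemma}[Exponential identity]\label{expo}
For $u\in\UU$, $x\in S$ and $T>0$, we have
$E_x[u(X(T))\,e^{T\eta_T(V_u)}]=u(x)$. Consequently, with
$c_u\doteq\min u/\max u$,
\begin{equation}\label{two}
c_u\le E_x\bigl[e^{T\eta_T(V_u)}\bigr]\le1/c_u.
\end{equation}
\end{lemma}

\begin{lemma}[Completing the square]\label{square}
For every test function $u$ and every $\eta\in\PS$, decomposed as in
\eqref{leb},
\begin{align}
J(\eta)-\eta(V_u)
&=\int q\,\frac{\alpha u}{u}\,d\eta^s
+\int\Bigl[g(x)^2\,\frac{u(y)}{u(x)}-g(x)g(y)\Bigr]dm\label{gap1}\\
&=\int q\,\frac{\alpha u}{u}\,d\eta^s
+\frac12\int u(x)u(y)\Bigl[\frac{g(x)}{u(x)}-\frac{g(y)}{u(y)}\Bigr]^2dm.
\label{gap2}
\end{align}
\end{lemma}

\begin{proof}
Inserting the definitions of $J$, $V_u$ and $m$ gives \eqref{gap1}, and all
the integrals are finite by \eqref{cs} and $\|g\|\le1$. Since $m$ is
symmetric, we may average the last integrand with its image under
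$x\leftrightarrow y$. The result is \eqref{gap2}.
\end{proof}

We prove the two bounds with $J$ in place of $I$. The equality $I=J$ is
obtained at the end of Section~\ref{lower}.

\section{Proof of the upper bound}\label{upper}

\subsection{A variational formula for $J$}

\begin{lemma}\label{var}
For every $\eta\in\PS$, $J(\eta)=\sup_{u\in\UU}\eta(V_u)$. In particular,
$J$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By \eqref{gap2}, $J(\eta)\ge\eta(V_u)$ for every test function $u$.

The supremum is unchanged if it is taken over all test functions. Indeed,
let $u$ take values in $[a,b]\subset(0,\infty)$, and let
$\nu\doteq\eta+\int\alpha(x,\cdot)\,\eta(dx)$. Continuous functions are
dense in $L^1(\nu)$, so there are continuous $f_k:S\to[a,b]$ with $f_k\to u$
$\nu$-a.e. By bounded convergence,
\[
\eta(V_{f_k})=\eta(q)-\iint q(x)\frac{f_k(y)}{f_k(x)}\,
\alpha(x,dy)\,\eta(dx)\longrightarrow\eta(V_u).
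\]

It therefore suffices to find test functions $u_n$ along which both terms of
\eqref{gap1} tend to zero. Let $Z$ be a $\pi$-null Borel set that carries
$\eta^s$, and set
\begin{equation}\label{test}
u_n\doteq v_n+n^2w_n,\qquad
v_n\doteq\Bigl(g\vee\frac1n\Bigr)\wedge n,\qquad
w_n\doteq\sum_{k=0}^{l_0-1}n^k\alpha^k1_Z.
\end{equation}
Lemma~\ref{null}(a) gives $n\,\alpha w_n=w_n-1_Z$. Hence, on $Z$,
\[
\alpha u_n\le n+n(w_n-1)=nw_n\le u_n/n,
\]
and the first term of \eqref{gap1} is at most $K/n$.

Since $w_n=0$ $\pi$-a.e., we may replace $u_n$ by $v_n$ in the second term.
For all $x$ and $y$,
\[
g(x)^2\,\frac{v_n(y)}{v_n(x)}\longrightarrow g(x)g(y)
\qquad\text{and}\qquad
0\le g(x)^2\,\frac{v_n(y)}{v_n(x)}\le g(x)^2+g(x)\bigl(1+g(y)\bigr).
\]
For the inequality, note that if $g(x)>n$ then $v_n(y)\le n=v_n(x)$, while
otherwise $v_n(x)\ge g(x)$ and $v_n(y)\le1+g(y)$. The majorant is
$m$-integrable, so the second term tends to zero by dominated convergence.
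\end{proof}

\subsection{A covering argument}

We include a weight $V$ in the estimate, because the weighted form will also
give the lower bound.

\begin{lemma}\label{cover}
Let $V$ be continuous on $S$, let $C\subset\PS$ be closed and let
$a\in\mathbb{R}$. Suppose that $J(\eta)-\eta(V)>a$ for all $\eta\in C$. Then
there is $M<\infty$ such that, for all $x\in S$ and $T>0$,
\[
E_x\bigl[e^{T\eta_T(V)}1_C(\eta_T)\bigr]\le Me^{-aT}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{var}, the open sets $\{\eta:\eta(V_u)-\eta(V)>a\}$, $u\in\UU$,
cover the compact set $C$. Let $u_1,\dots,u_r$ give a finite subcover. Then
\[
e^{T\eta_T(V)}1_C(\eta_T)\le e^{-aT}\sum_{i=1}^re^{T\eta_T(V_{u_i})}.
\]
Take expectations and apply \eqref{two}.
\end{proof}

Taking $V=0$ and letting $a$ increase to $\inf_CJ$ proves \eqref{ldu} with
$J$ in place of $I$.

\section{Proof of the lower bound}\label{lower}

Let $\mathcal{R}\doteq\{u^2\pi:u\in\UU,\ \|u\|=1\}$ be the set of
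probability measures with a continuous, strictly positive density. We first
treat these measures, and then show that they approximate all others.

\subsection{Measures with a continuous positive density}

\begin{lemma}\label{local}
If $O\subset\PS$ is open and $\mu\in O\cap\mathcal{R}$, then
\[
\liminf_{T\to\infty}\frac1T\log\inf_{x\in S}P_x(\eta_T\in O)\ge-J(\mu).
\]
\end{lemma}

\begin{proof}
Write $\mu=u^2\pi$ with $u\in\UU$. By \eqref{gap2}, the function
$\eta\mapsto J(\eta)-\eta(V_u)$ is nonnegative and vanishes at $\mu$. It
vanishes nowhere else. Indeed, at a zero $\eta$ we have $\eta^s=0$, because
$q\,\alpha u/u>0$. Also $g/u$ is $\pi$-a.e.\ constant by
Lemma~\ref{null}(b), and the constant is $1$ because $\|g\|=\|u\|=1$.

Fix $\varepsilon>0$. The set
$G\doteq\{\eta\in O:\eta(V_u)<J(\mu)+\varepsilon\}$ is open and contains
$\mu$. On its compact complement, the lower semicontinuous function
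$J(\eta)-\eta(V_u)$ is strictly positive, and so exceeds some $a>0$. Split
the expectation in \eqref{two} according to whether $\eta_T\in G$, and apply
Lemma~\ref{cover} with $V=V_u$ and $C=\PS\setminus G$. For all $x$ and $T$,
this gives
\[
c_u\le E_x\bigl[e^{T\eta_T(V_u)}\bigr]
\le e^{T(J(\mu)+\varepsilon)}P_x(\eta_T\in O)+Me^{-aT}.
\]
Hence $\inf_xP_x(\eta_T\in O)\ge\frac12c_u\,e^{-T(J(\mu)+\varepsilon)}$ for
all large $T$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{General measures}

\begin{lemma}\label{dense}
For every $\eta\in\PS$, there are $\mu_n\in\mathcal{R}$ with $\mu_n\to\eta$
and $\limsup_nJ(\mu_n)\le J(\eta)$.
\end{lemma}

\begin{proof}
We spread out the singular part, much as in \cite[Remark~2.9]{DL}. Given
$n$, partition $S$ into finitely many Borel sets $A_j$, each contained in an
open ball $B_j$ of radius $1/n$. By Condition~\ref{supp}, we can define
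\[
h_n\doteq\sum_j\frac{\eta^s(A_j)}{\pi(B_j)}\,1_{B_j},\qquad
g_n\doteq(g^2+h_n)^{1/2}\ge g.
\]
The measure $h_n\pi$ is obtained from $\eta^s$ by moving mass a distance of
at most $2/n$. Thus $\|g_n\|=1$ and $g_n^2\pi\to\eta$.

Choose $u_n\in\UU$ with $\|u_n\|=1$ and $\|u_n-g_n\|\le1/n$. (Approximate
$g_n$ in $L^2(\pi)$ by a continuous $f$, add a small positive constant to
$|f|$, and normalize.) Then $\pi(|u_n^2-g_n^2|)\le2/n$, so
$\mu_n\doteq u_n^2\pi\to\eta$. By \eqref{cs} and $g_n\ge g$,
\[
J(\mu_n)\le\mu_n(q)-\int g_n(x)g_n(y)\,dm+\frac{2K}{n}
\le\mu_n(q)-\int g(x)g(y)\,dm+\frac{2K}{n}.
\]
The right-hand side converges to $J(\eta)$, because $q$ is continuous.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Let $O$ be open and $\eta\in O$. The measures $\mu_n$ of Lemma~\ref{dense}
eventually lie in $O$. By Lemma~\ref{local}, the left-hand side of
\eqref{ldl} is therefore at least $-\limsup_nJ(\mu_n)\ge-J(\eta)$. This
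proves \eqref{ldl} with $J$ in place of $I$. Finally, Lemma~\ref{dense} and
\eqref{I} give $I\le J$, and the lower semicontinuity of $J$ gives $I\ge J$.
\end{proof}

\section{On the form of the rate function}\label{last}

Setting $u\equiv1$ in \eqref{gap2} shows that, for every $\eta\in\PS$,
\begin{equation}\label{split}
I(\eta)=\frac12\int\bigl(g(x)-g(y)\bigr)^2\,dm+\int q\,d\eta^s.
\end{equation}
Thus the absolutely continuous part is charged the Dirichlet form of $g$,
and singular mass at $x$ is charged $q(x)$, the cost per unit time of not
jumping. By \eqref{split} and \eqref{J}, $0\le I\le K$. By Lemma~\ref{var},
$I$ is convex, has compact level sets, and agrees with the Donsker--Varadhan
variational expression at every measure.

As an illustration, take the example of \cite[Section~6]{DL}, in which
$S=[0,1]$, $q\equiv1$ and each $\alpha(x,\cdot)$ is Lebesgue measure. Here
\eqref{J} reads
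\[
I(\eta)=1-\Bigl(\int_0^1g(x)\,dx\Bigr)^2.
\]
So the value $1$, found there for $\delta_{1/2}$, is attained precisely at
the measures that are singular with respect to Lebesgue measure.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{expo}]
For bounded Borel $f$, let
\[
Q_tf(x)\doteq E_x\Bigl[f(X(t))\exp\int_0^tV_u(X(s))\,ds\Bigr].
\]
The Markov property gives $Q_{t+s}=Q_tQ_s$, and clearly
$\sup|Q_tf|\le e^{t\sup|V_u|}\sup|f|$. The following estimates, as
$h\downarrow0$, are uniform in $x$. With probability $1-hq(x)+O(h^2)$ there
is no jump in $[0,h]$, and then the exponential factor is
$1+hV_u(x)+O(h^2)$. With probability $hq(x)+O(h^2)$ the first jump occurs in
$[0,h]$; its destination has law $\alpha(x,\cdot)$, and the exponential
factor is $1+O(h)$. Two or more jumps occur with probability $O(h^2)$.
Therefore
\[
Q_hu=u+h\,(\LL u+V_uu)+O(h^2)=u+O(h^2).
\]
With $h=T/n$, it follows that
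\[
Q_Tu-u=\sum_{k=0}^{n-1}Q_{kh}(Q_hu-u)=O(1/n).
\]
Letting $n\to\infty$ gives $Q_Tu=u$, which is the identity. Bounding
$u(X(T))$ and $u(x)$ between $\min u$ and $\max u$ gives \eqref{two}.
\end{proof}

\end{document}
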